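\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\braket}[1]{\langle #1 \rangle}
\newcommand{\field}{\mathbb{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\brank}{\underline{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}

\begin{document}
\title{A Short Proof of Upper Bounds for Rectangular Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega(1,1,k)$ be the exponent of multiplying an $n\times n^k$ matrix by an $n^k\times n$ matrix, and let $\alpha$ be the supremum of the $k$ for which it equals $2$. Le Gall (FOCS 2012) proved that $\alpha>0.30298$ and gave upper bounds on $\omega(1,1,k)$ for all $k$. We give a short elementary proof of these results over every field. It yields the stronger bounds $\alpha\ge 1/2$ and $\omega(1,1,k)\le 1+k+1/(4k)$, which were recently obtained through Strassen's spectral theorem by Uzna\'nski and by Amanov, van den Berg and Zuiddam.

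The proof consists of two explicit degenerations, taken from recent work on square matrix multiplication, and one induction. It uses no spectral theory, no asymptotic sum inequality, no hashing and no optimization.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
Fix a field $\field$. For positive reals $k_1,k_2,k_3$, let $\omega(k_1,k_2,k_3)$ be the infimum of the $\tau$ such that $O(n^\tau)$ arithmetic operations suffice to multiply an $\lfloor n^{k_1}\rfloor\times\lfloor n^{k_2}\rfloor$ matrix by an $\lfloor n^{k_2}\rfloor\times\lfloor n^{k_3}\rfloor$ matrix. This function is nondecreasing, symmetric and homogeneous of degree one \cite{LR}. Put
$$
\omega=\omega(1,1,1)\qquad\textrm{and}\qquad \alpha=\sup\{k\:|\:\omega(1,1,k)=2\}.
$$

Coppersmith proved $\alpha>0.172$ \cite{Cop82} and later $\alpha>0.29462$ \cite{Cop97}. Le Gall \cite{LG} reached $\alpha>0.30298$ as one case of a general upper bound on $\omega(1,1,k)$. Refinements of his analysis gave $\alpha>0.31389$ \cite{LU} and $\alpha\ge 0.321334$ \cite{VXXZ}. In 2026, OpenAI introduced a different method and proved $\alpha>0.465$ \cite{OAI1} and $\omega\le 9/4$ \cite{OAI2} over the complex numbers. Uzna\'nski \cite{Uz} extended the second proof to rectangular products in characteristic zero, obtaining $\alpha\ge 1/2$. Amanov, van den Berg and Zuiddam \cite{ABZ} established the same bounds over every field, and Zhou \cite{Zhou} recovered them from a bound for weighted graph tensors.

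\paragraph{Short description of the known approaches.}
The proof in \cite{LG} starts from the square of the Coppersmith--Winograd tensor \cite{CW}. It extracts independent matrix products by hashing with Salem--Spencer sets, applies Sch\"onhage's asymptotic sum inequality, and solves a nonlinear program numerically.

The proofs in \cite{Uz,ABZ} are much shorter. They start from polynomial multiplication and use three degenerations, called separation, concavity and tripling in \cite{ABZ}. Strassen's spectral theorem \cite{Str88} reduces the problem to the study of an arbitrary point of the asymptotic spectrum. The degenerations give inequalities between the values of this point on polynomial products. An analysis of the growth of these values leads to an angular constraint on three parameters of the point, and the bound on $\omega(1,1,k)$ is obtained by optimizing under this constraint.

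For square matrices the spectral theorem is known to be avoidable \cite{Pass,Li}. The work closest to ours is Pass's constructive proof of $\omega\le 9/4$ \cite{Pass}, where a single ``packing'' does the work of concavity and tripling. That proof symmetrizes over the three groups of variables, so that the three matrix dimensions are treated alike.

\paragraph{Statement of our results and discussion.}
We give a direct proof of the following theorem.

\begin{theorem}\label{th_intro}
Over every field, $\omega(1,1,k)=2$ for $0<k\le 1/2$, and
$$
\omega(1,1,k)\le 1+k+\frac{1}{4k}\qquad\textrm{for all }k>0.
$$
\end{theorem}

The first assertion contains Theorem 1.1 of \cite{LG}, which is the range $k<0.3029805\ldots$ The two assertions together imply every bound tabulated in \cite{LG}; Table \ref{table_results} gives a sample. They also imply the parametric inequality behind those bounds (Theorem 6.1 of \cite{LG}) for all values of its parameters, as we check in Section \ref{sec_LG}.

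\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$ & 0.30298 & 0.5 & 0.5302 & 0.75 & 1 & 2 & 5\\
\hline
Le Gall \cite{LG} & 2 & 2.046681 & 2.060396 & 2.190087 & 2.375477 & 3.256689 & 6.166736\\
Theorem \ref{th_intro} & 2 & 2 & 2.001721 & 2.083334 & 2.25 & 3.125 & 6.05\\
\hline
\end{tabular}
\caption{Upper bounds on $\omega(1,1,k)$.\label{table_results}}
\end{table}

The statement of Theorem \ref{th_intro} is due to \cite{Uz,ABZ}, and our contribution is its proof. The two degenerations that we use are also known, and we prove both in full. Lemma \ref{lem_sep} is the separation lemma of \cite{OAI1,OAI2}, in the form given to it in \cite{ABZ,Li}. Lemma \ref{lem_pack} is Pass's packing, with the length of its extra product left free. Pairing this packing with its mirror image is also done in \cite{Pass}, for equal lengths.

What is new, to our knowledge, is the way these are combined in Sections \ref{sec_algo} and \ref{sec_bounds}. One regrouping of tensor factors and a short induction replace the spectral theorem, the growth analysis, the angular constraint and the final optimization. The only result on matrix multiplication that we quote, beyond the elementary properties above, is the classical fact that border rank bounds the exponent.

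\subsection{Applications}
The graph algorithms discussed in \cite{LG} depend on the solution $\mu$ of $\omega(1,1,\mu)=1+2\mu$, which is shown there to be less than $0.5302$. Theorem \ref{th_intro} gives $\mu=1/2$. Thus, as noted in \cite{Uz}, Zwick's algorithm \cite{Zwick} for all-pairs shortest paths in directed graphs has exponent $2.5$. This covers the $O(n^{2.5302})$ bound of \cite{LG} for bounded integer weights.

\subsection{Overview of our techniques and organization of the paper}
\paragraph{Overview of our techniques.}
Consider three polynomials with $a$, $b$ and $c$ coefficients, and the three tensors that multiply two of them. Let $N=a+b+c-1$. Any two of these tensors have one length in common. We show that shortening their other two lengths by one pays for enlarging a matrix dimension from $N^2$ to $(N+2)^2$. The three pairs enlarge the three different matrix dimensions, and the key point is that $N$ is the same for all three pairs.

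Now give weights $u,v,w$ to the three tensors, and use the same weights for the three lengths. Each pair then occurs with a product weight: $vw$, $uw$ or $uv$. The gains $(N+2)^2/N^2$, for $N<n$, telescope to order $n^4$. The initial polynomial products cost at most $n$ multiplications each, and their total weight is $(u+v+w)^2$. This gives
$$
4\,\omega(uw,uv,vw)\le (u+v+w)^2.
$$
(Product weights are also the rank-one case of the completely positive matrices used in \cite{Zhou}.)

\paragraph{Organization of the paper.}
Section \ref{sec_prelim} sets up a relation between tensors and proves the separation lemma. Section \ref{sec_basic} presents the packing. Section \ref{sec_algo} combines the two, and Section \ref{sec_bounds} completes the proof of Theorem \ref{th_intro}. Section \ref{sec_LG} compares our formula with the parametric one of \cite{LG}; it is not needed for any of the numerical bounds.

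\section{Preliminaries}\label{sec_prelim}

\subsection{Trilinear forms and degeneration}
A tensor is a trilinear form over $\field$ in $x$-variables, $y$-variables and $z$-variables. All tensors below are nonzero, and isomorphic tensors are identified. We write $ST$ for $S\otimes T$ and $T^n$ for $T^{\otimes n}$. As usual,
$$
\braket{r}=\sum_{i=1}^r x_iy_iz_i,\qquad
\braket{m,n,p}=\sum_{i=1}^m\sum_{j=1}^n\sum_{k=1}^p x_{ij}y_{jk}z_{ik}.
$$
The parameters of these tensors multiply under the tensor product. We put
$$
E_x(m)=\braket{1,1,m},\qquad E_y(m)=\braket{m,1,1},\qquad E_z(m)=\braket{1,m,1},
$$
where the subscript names the group that has only one variable.

We write $S\unrhd T$, and call this a degeneration, if linear substitutions in the three groups of variables, with coefficients in $\field[\lambda,\lambda^{-1}]$, turn $S$ into $T$ plus terms of positive degree in $\lambda$. This relation is transitive and compatible with tensor products \cite[Chapter 15]{BCS}. The border rank $\brank(T)$ is the least $r$ such that $\braket{r}\unrhd T$. We use the following consequence of Bini's theorem.

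\begin{fact}[\cite{Bini}; see also \cite{LR}]\label{fact_Bini}
For all positive integers $m,k_1,k_2,k_3$,
$$
m^{\omega(k_1,k_2,k_3)}\le\brank(\braket{m^{k_1},m^{k_2},m^{k_3}}).
$$
\end{fact}

\subsection{Degeneration with a catalyst}
We want to cancel factors and extract roots as we do with positive numbers. The following variant of Strassen's asymptotic preorder \cite{Str88} makes both operations immediate.

\begin{definition}
We write $S\succeq T$ if, for every $\epsilon>0$, there are positive integers $n$ and $r\le 2^{\epsilon n}$ and a tensor $K$ such that
$$
\braket{r}\,K\,S^n\unrhd K\,T^n .
$$
We call $(n,r,K)$ a witness. Clearly $S\unrhd T$ implies $S\succeq T$.
\end{definition}

\begin{proposition}\label{prop_rules}
The relation $\succeq$ is transitive and has the following properties.
\begin{itemize}
\item[(i)] If $S\succeq T$ and $S'\succeq T'$, then $SS'\succeq TT'$.
\item[(ii)] If $US\succeq UT$, or if $S^j\succeq T^j$ for some $j\ge 1$, then $S\succeq T$.
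\item[(iii)] If $\braket{\rho}\succeq\braket{m^{k_1},m^{k_2},m^{k_3}}$, for positive integers $\rho,m,k_1,k_2,k_3$, then $m^{\omega(k_1,k_2,k_3)}\le\rho$.
\end{itemize}
\end{proposition}
\begin{proof}
Applying a witness $(n,r,K)$ $j$ times in succession, with the same $K$, shows that $(jn,r^j,K)$ is also a witness. For (i) we may therefore take two witnesses for $\epsilon/2$ with the same $n$, and multiply them. For (ii), replace $K$ by $KU^n$, or $n$ by $jn$. If $S\succeq T\succeq U$, then $ST\succeq TU$ by (i), and so $S\succeq U$ by (ii). For (iii), the witness $(jn,r^j,K)$, the degeneration $K\unrhd\braket{1}$ and Fact \ref{fact_Bini} give
$$
m^{jn\,\omega(k_1,k_2,k_3)}\le \brank(K)\,(2^{\epsilon}\rho)^{jn}.
$$
Take the $jn$-th root, let $j\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Sums that share their $x$-variables}
We write $T_1\boxplus\cdots\boxplus T_m$ for a sum of tensors that may share $x$-variables, but have pairwise disjoint $y$-variables and pairwise disjoint $z$-variables. For example, $m$ copies of $T$ on the same $x$-variables add up to $E_x(m)T$. The next lemma says that different summands are at least as useful as $m$ copies of their geometric mean.

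\begin{lemma}[Separation \cite{OAI1,OAI2,ABZ,Li}]\label{lem_sep}
If $T=T_1\boxplus\cdots\boxplus T_m$, then $T^m\succeq E_x(m)^m\,T_1\cdots T_m$.
\end{lemma}

The proof uses the tensor of polynomial multiplication,
$$
Z_{a,b}=\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}x_iy_jz_{i+j},\qquad\textrm{which satisfies}\qquad \brank(Z_{a,b})\le a+b-1.
$$
This bound comes from evaluation and interpolation at $a+b-1$ points. It holds over every field, since one can take the points $\lambda,\lambda^2,\ldots$ and clear denominators.

\begin{proof}[Proof of Lemma \ref{lem_sep}]
The tensor $T^{mn}$ is a $\boxplus$-sum indexed by the words of length $mn$ over $\{1,\ldots,m\}$. By zeroing variables, keep only the $L=(mn)!/(n!)^m$ words that contain each letter $n$ times. This leaves $S=S_0\boxplus\cdots\boxplus S_{L-1}$, where each $S_\ell$ is isomorphic to $U=(T_1\cdots T_m)^n$. In terms of blocks of variables,
$$
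Z_{L,L}\,S=\sum_{0\le \ell,i,j<L}S_\ell\big(x^{(i)},y^{(\ell,j)},z^{(\ell,i+j)}\big).
$$
Multiply $x^{(i)}$ by $\lambda^{i^2}$, $y^{(\ell,j)}$ by $\lambda^{\ell^2+2\ell j}$ and $z^{(\ell,k)}$ by $\lambda^{-2\ell k}$. The term $(\ell,i,j)$ is multiplied by $\lambda^{(i-\ell)^2}$, so exactly the terms with $i=\ell$ survive. For each $\ell$ they add up to a copy of $E_x(L)U$, and these $L$ copies have no variable in common. Hence
$$
\braket{2L}\,T^{mn}\unrhd Z_{L,L}\,S\unrhd\braket{L}\,E_x(L)\,U.
$$
The number $L$ is the largest of at most $r=(mn+1)^m$ multinomial coefficients whose sum is $m^{mn}$. Thus $\braket{r}E_x(L)\unrhd E_x(rL)\unrhd E_x(m)^{mn}$, and
$$
\braket{2r}\braket{L}\,(T^m)^n\unrhd\braket{L}\,\big(E_x(m)^m\,T_1\cdots T_m\big)^n .
$$
Since $r$ is polynomial in $n$, the triple $(n,2r,\braket{L})$ is a witness when $n$ is large.
\end{proof}

\section{The Basic Construction}\label{sec_basic}
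Let $a,b,c$ be positive integers. Throughout Sections \ref{sec_basic}--\ref{sec_bounds} we write
$$
N=a+b+c-1.
$$
We use polynomial multiplication in its three orientations:
$$
X_{b,c}=\sum_{j,k}x_{j+k}y_jz_k,\qquad
Y_{a,c}=\sum_{i,k}x_iy_{i+k}z_k,\qquad
Z_{a,b}=\sum_{i,j}x_iy_jz_{i+j},
$$
where $0\le i<a$, $0\le j<b$ and $0\le k<c$. Each has border rank at most $N$. The following construction turns $N$ polynomial products into $N+2$. Pass \cite{Pass} uses it with $c=b$.

\begin{lemma}[Packing]\label{lem_pack}
The tensor $E_x(N)Z_{a,b+1}$ degenerates to a $\boxplus$-sum of $N+1$ tensors isomorphic to $Z_{a,b}$ and one tensor isomorphic to $Y_{a,c}$.
\end{lemma}
\begin{proof}
Let $V_m$ be the space of polynomials in $\xi$ of degree less than $m$. The tensor $E_x(N)Z_{a,b+1}$ represents the bilinear map
$$
V_a\times V_{b+1}^N\to V_{a+b}^N,\qquad (f,g)\mapsto fg=(fg_0,\ldots,fg_{N-1}).
$$
Put $\sigma(g)=\sum_{j=0}^{N-1}\xi^jg_j$. For $1\le m<N$, consider the sequence
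$$
0\longrightarrow V_m^{N+1}\stackrel{\iota}{\longrightarrow}V_{m+1}^N\stackrel{\pi}{\longrightarrow}\field^{N-m}\longrightarrow 0,
$$
where $\iota(h_0,\ldots,h_N)=(h_j-\xi h_{j+1})_{0\le j<N}$, and $\pi(g)$ lists the coefficients of $\xi^m,\ldots,\xi^{N-1}$ in $\sigma(g)$. Since $\sigma(\iota(h))=h_0-\xi^Nh_N$, we have $\pi\iota=0$. The same identity shows that $\iota(h)=0$ forces $h_N=0$, and then $h=0$. The map $\pi$ is onto, as constant $g_j$'s show. Finally $(N+1)m+(N-m)=N(m+1)$, so the sequence is exact.

Use this sequence with $m=b$ for the input $g$, and with $m=a+b-1$ for the output $fg$. We have $f\iota(h)=\iota(fh)$. Multiplication by $f$ therefore maps the input subspace to the output subspace, and there it is the tensor $T'=E_x(N+1)Z_{a,b}$.

To find the map induced on the quotients, write $f=\sum_{i<a}x_i\xi^{a-1-i}$, and let $y_j$ be the coefficient of $\xi^{b+j}$ in $\sigma(g)$, for $0\le j<a+c-1$. For $0\le k<c$, the coefficient of $\xi^{a+b-1+k}$ in $\sigma(fg)=f\sigma(g)$ is $\sum_{i<a}x_iy_{i+k}$. The induced map is thus a tensor $T''$ isomorphic to $Y_{a,c}$.

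In bases adapted to the two subspaces, our tensor is consequently block triangular:
$$
T'(x,y',z')+T''(x,y'',z'')+(\textrm{terms in }x,y'',z').
$$
Multiplying $y''$ by $\lambda$ and $z''$ by $\lambda^{-1}$ degenerates it to $T'\boxplus T''$.
\end{proof}

\section{Algorithm for Rectangular Matrix Multiplication}\label{sec_algo}
One round of the algorithm trades polynomial length for matrix size. We first do this for one matrix dimension, and then for all three together.

\subsection{The first step}
\begin{proposition}\label{prop_exchange}
For all positive integers $a,b,c$,
\begin{align}
E_x(N)^2\;Z_{a,b+1}\,Y_{a,c+1}&\;\succeq\;E_x(N+2)^2\;Z_{a,b}\,Y_{a,c},\label{eq_x}\\
E_y(N)^2\;Z_{a+1,b}\,X_{b,c+1}&\;\succeq\;E_y(N+2)^2\;Z_{a,b}\,X_{b,c},\label{eq_y}\\
E_z(N)^2\;Y_{a+1,c}\,X_{b+1,c}&\;\succeq\;E_z(N+2)^2\;Y_{a,c}\,X_{b,c}.\label{eq_z}
\end{align}
\end{proposition}
\begin{proof}
Lemma \ref{lem_pack}, followed by Lemma \ref{lem_sep} with $m=N+2$, gives the first of the relations
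\begin{align*}
\big(E_x(N)Z_{a,b+1}\big)^{N+2}&\succeq E_x(N+2)^{N+2}\,Z_{a,b}^{N+1}\,Y_{a,c},\\
\big(E_x(N)Y_{a,c+1}\big)^{N+2}&\succeq E_x(N+2)^{N+2}\,Y_{a,c}^{N+1}\,Z_{a,b}.
\end{align*}
The second follows by exchanging $(y,b)$ with $(z,c)$, which does not change $N$. Multiplying the two and taking the $(N+2)$-th root gives (\ref{eq_x}). Exchanging $(x,a)$ with $(y,b)$ or with $(z,c)$ gives (\ref{eq_y}) and (\ref{eq_z}).
\end{proof}

\subsection{The second step}
Fix positive integers $u,v,w$, and let $s=u+v+w$. Define
\begin{align*}
M(n)&=E_x(n)^{vw}E_y(n)^{uw}E_z(n)^{uv}=\braket{n^{uw},n^{uv},n^{vw}},\\
P(a,b,c)&=X_{b,c}^u\,Y_{a,c}^v\,Z_{a,b}^w,\\
P^+(a,b,c)&=P(a+1,b,c)^u\,P(a,b+1,c)^v\,P(a,b,c+1)^w.
\end{align*}
Note that $M(n)M(n')=M(nn')$.

\begin{proposition}\label{prop_round}
$M(N)^2\,P^+(a,b,c)\succeq M(N+2)^2\,P(a,b,c)^s$.
\end{proposition}
\begin{proof}
Group the nine factors of $P^+(a,b,c)$ as
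$$
X_{b,c}^{u^2}\,Y_{a,c}^{v^2}\,Z_{a,b}^{w^2}\;
\big(Z_{a,b+1}Y_{a,c+1}\big)^{vw}\,
\big(Z_{a+1,b}X_{b,c+1}\big)^{uw}\,
\big(Y_{a+1,c}X_{b+1,c}\big)^{uv}.
$$
Apply (\ref{eq_x}), (\ref{eq_y}) and (\ref{eq_z}), raised to the powers $vw$, $uw$ and $uv$. This replaces $M(N)^2$ by $M(N+2)^2$. The tensor $X_{b,c}$ ends up with exponent $u^2+uw+uv=us$, and likewise $Y_{a,c}$ and $Z_{a,b}$ end up with exponents $vs$ and $ws$.
\end{proof}

\section{Upper Bounds on the Exponent of Rectangular Matrix Multiplication}\label{sec_bounds}

\subsection{Main theorem}
\begin{theorem}\label{th_main}
For all positive integers $u,v,w$,
$$
\omega(uw,uv,vw)\le\frac{(u+v+w)^2}{4}.
$$
\end{theorem}
\begin{proof}
Fix $n\ge 2$. We show, by downward induction on $N$, that every triple $(a,b,c)$ with $N\le n$ satisfies
\begin{equation}\label{eq_ind}
\braket{n^{s^2}}\;M\big(N(N+1)\big)^2\;\succeq\;M\big(n(n+1)\big)^2\;P(a,b,c)^s .
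\end{equation}
For $N=n$ this holds because $P(a,b,c)^s$ is a product of $s^2$ tensors of border rank at most $n$.

Let $N<n$. Take (\ref{eq_ind}) for $(a+1,b,c)$, $(a,b+1,c)$ and $(a,b,c+1)$, raise these relations to the powers $u$, $v$ and $w$, and multiply them. The $s$-th root of the result is
$$
\braket{n^{s^2}}\;M\big((N+1)(N+2)\big)^2\;\succeq\;M\big(n(n+1)\big)^2\;P^+(a,b,c).
$$
Multiply both sides by $M(N)^2$, apply Proposition \ref{prop_round}, and cancel $M(N+2)^2$. This gives (\ref{eq_ind}).

Now take $a=b=c=1$, so that $N=2$ and $P(1,1,1)=\braket{1}$. With $C=\brank(M(36))$, which does not depend on $n$, we get $\braket{Cn^{s^2}}\succeq M(n^4)$. By Proposition \ref{prop_rules}(iii),
$$
n^{4\,\omega(uw,uv,vw)}\le Cn^{s^2}.
$$
The theorem follows by letting $n\to\infty$.
\end{proof}

\subsection{Square and rectangular matrix multiplication}
The choice $u=v=w=1$ gives $\omega\le 9/4$. More generally, for a positive rational $k=v/u$, take $w=v$ and divide by $uv$:
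$$
\omega(1,1,k)\le\frac{(u+2v)^2}{4uv}=1+k+\frac{1}{4k}.
$$
The left side is nondecreasing in $k$ and the right side is continuous, so the inequality holds for every real $k>0$.

\subsection{The value {\boldmath$\alpha$}}
For $(u,v,w)=(2,1,1)$ the bound is $\omega(1,1,1/2)\le 2$. Since $\omega(1,1,k)$ is nondecreasing and at least $2$, it equals $2$ for all $0<k\le 1/2$. This completes the proof of Theorem \ref{th_intro}, and shows that $\alpha\ge 1/2>0.30298$.

\section{Comparison with Le Gall's Parametric Bound}\label{sec_LG}
We now check that Theorem \ref{th_intro} implies Theorem 6.1 of \cite{LG}. This is an inequality between two explicit formulas, and no tensors are involved. The letters in this section follow \cite{LG} and are unrelated to those above. Logarithms are natural, and $H$ denotes entropy.

Let $q$ be a positive integer and let $b,\tilde b\in[0,1]$. Let $a_{ijk}$, for nonnegative integers with $i+j+k=4$, be positive numbers with sum $1$ such that $a_{ijk}=a_{ikj}$. Let $A_i=\sum_{j,k}a_{ijk}$ and $B_j=\sum_{i,k}a_{ijk}$. Put $\eta(b)=b\log(2b)+(1-b)\log(1-b)$, with $0\log 0=0$, and
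\begin{align*}
Q&=(2q)^{a_{103}+a_{301}}\,(q^2+2)^{a_{202}}\,q^{a_{112}+\tilde b a_{211}},\\
R&=(2q)^{2a_{013}}\,(q^2+2)^{a_{022}}\,q^{2ba_{112}+(1-\tilde b)a_{211}},\\
\log\Mm&=H(A)+(2a_{112}+a_{211})\log 2-\max\big(a_{112}\eta(b),\,a_{211}\eta(\tilde b)\big).
\end{align*}

\begin{theorem}\label{th_LG}
If $H(A)\le H(B)$, then $\Mm\,Q^{\omega(1,1,\log R/\log Q)}\le (q+2)^2$.
\end{theorem}

The statement in \cite{LG} also assumes that the $a_{ijk}$ are rational, that $b,\tilde b>0.916027$, and that $a_{013}a_{202}a_{112}=a_{103}a_{022}a_{211}$. We do not need these assumptions. We use one estimate from calculus.

\begin{lemma}\label{lem_gamma}
For every positive integer $q$ there is a $\gamma>0$ such that $\log(2q)\le 3\gamma/2$, $\log(q^2+2)\le 2\gamma$, and
$$
q+2\cosh t\le (q+2)\,e^{t^2/(4\gamma)}\qquad\textrm{for }0\le t\le\gamma.
$$
\end{lemma}
\begin{proof}
For $q\le 4$, take $\gamma=(q+2)/4$. The first two conditions are checked directly. The third follows by comparing the coefficients of $t^{2j}$, since $(2j)!/(2\cdot j!)\ge 6^{j-1}\ge(q+2)^{j-1}$ for $j\ge1$.

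For $q\ge5$, take $\gamma=\frac12\log(q^2+2)$. The first two conditions hold because $2q\le q^{3/2}$. Also $5\le e^\gamma\le q+1/5$. For the third condition it suffices to show that
$$
\frac{2\cosh t-2}{t^2}\le(q+2)\left(\frac{1}{4\gamma}+\frac{t^2}{32\gamma^2}\right).
$$
The left side is convex in $t^2$ and the right side is affine in $t^2$, so we only check the endpoints. At $t=0$ we need $4\gamma\le q+2$, and indeed $4\gamma\le e^\gamma+4\log4-4<e^\gamma+9/5\le q+2$. At $t=\gamma$ we have
$$
\frac{2\cosh\gamma-2}{q+2}\le\frac{e^\gamma-9/5}{e^\gamma+9/5}\le\frac12+\frac38\left(\gamma-\log\frac{27}{5}\right)\le\frac{3\gamma-1}{8}\le\frac{\gamma}{4}+\frac{\gamma^2}{32}.
$$
The second step bounds a function that is concave for $\gamma\ge\log(9/5)$ by its tangent at $\log(27/5)$. The third uses $\log(27/5)>5/3$, and the last is $(\gamma-2)^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_LG}]
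Let $(d_0,\ldots,d_4)=(1,2q,q^2+2,2q,1)$. Then
\begin{align*}
\textstyle\sum_iA_i\log d_i&=2(a_{103}+a_{301}+a_{112})\log(2q)+(2a_{202}+a_{211})\log(q^2+2),\\
\textstyle\sum_jB_j\log d_j&=(2a_{013}+a_{103}+a_{301}+a_{112}+a_{211})\log(2q)\\
&\qquad+(a_{022}+a_{202}+a_{112})\log(q^2+2).
\end{align*}
By concavity of the logarithm,
$$
\log2-\eta(b)+2b\log q=b\log\frac{q^2}{b}+(1-b)\log\frac{2}{1-b}\le\log(q^2+2),
$$
and the same holds for $\tilde b$. Bounding the maximum in $\log\Mm$ from below by its second term gives the first inequality below. Using its first term, together with $H(A)\le H(B)$, gives the second:
$$
\log(\Mm Q^2)\le H(A)+\sum_iA_i\log d_i,\qquad
\log(\Mm QR)\le H(B)+\sum_jB_j\log d_j.
$$

Let $\nu=\sum_iiA_i$, so that $\sum_jjB_j=2-\nu/2$, and define
$$
D_1=\log\frac{(q+2)^2}{\Mm Q^2},\qquad D_2=\log\frac{(q+2)^2}{\Mm QR}.
$$
Jensen's inequality gives
$$
H(A)+\sum_iA_i\big(\log d_i+t(2-i)\big)\le\log\sum_id_ie^{t(2-i)}=2\log(q+2\cosh t),
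$$
and similarly for $B$. With $\gamma$ as in Lemma \ref{lem_gamma}, we obtain
\begin{equation}\label{eq_D}
D_1\ge t(2-\nu)-\frac{t^2}{2\gamma},\qquad D_2\ge\frac{t\nu}{2}-\frac{t^2}{2\gamma}\qquad\textrm{for }0\le t\le\gamma.
\end{equation}
In particular $D_1,D_2\ge0$. The lemma also gives $\log d_i\le\gamma\,i(4-i)/2$, so
\begin{equation}\label{eq_Q}
\log Q\le\frac12\sum_iA_i\log d_i\le\frac{\gamma}{4}\sum_iA_i\,i(4-i)\le\frac{\gamma\nu}{4}\min(3,4-\nu).
\end{equation}

We claim that
\begin{equation}\label{eq_claim}
\log Q\le 2D_2+2\sqrt{D_1D_2}.
\end{equation}
If $\nu\ge2$, then $t=\gamma$ in (\ref{eq_D}) gives $2D_2\ge\gamma\ge\log Q$. If $\nu<2$, then $t=\gamma\nu/2$ gives $D_2\ge\gamma\nu^2/8$, and there are two cases.
\begin{itemize}
\item For $1\le\nu<2$, the choice $t=\gamma(2-\nu)$ gives $D_1\ge\gamma(2-\nu)^2/2$. The right side of (\ref{eq_claim}) is then at least $\gamma\nu(4-\nu)/4$.
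\item For $\nu<1$, the choice $t=\gamma$ gives $D_1\ge\gamma(3/2-\nu)\ge\gamma(3-\nu)^2/8$. The right side of (\ref{eq_claim}) is then at least $3\gamma\nu/4$.
\end{itemize}
In both cases (\ref{eq_claim}) follows from (\ref{eq_Q}).

Finally, let $k=\log R/\log Q$, which is positive since $Q,R>1$. If $k\le1/2$, then $\omega(1,1,k)=2$ and the assertion is $D_1\ge0$. If $k>1/2$, then by Theorem \ref{th_intro} it suffices to show that $D_2\ge(\log Q)/(4k)$. Suppose this fails. Then
$$
D_1=D_2+(k-1)\log Q<\frac{(2k-1)^2}{4k}\log Q,
$$
and hence $2D_2+2\sqrt{D_1D_2}<\frac{2+2(2k-1)}{4k}\log Q=\log Q$. This contradicts (\ref{eq_claim}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ}
A.~Amanov, M.~van den Berg and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem{Bini}
D.~Bini.
Relations between exact and approximate bilinear algorithms. Applications.
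\emph{Calcolo} 17 (1980), 87--97.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Cop82}
D.~Coppersmith.
Rapid multiplication of rectangular matrices.
\emph{SIAM Journal on Computing} 11 (1982), 467--471.

\bibitem{Cop97}
D.~Coppersmith.
Rectangular matrix multiplication revisited.
\emph{Journal of Complexity} 13 (1997), 42--49.

\bibitem{CW}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{Journal of Symbolic Computation} 9 (1990), 251--280.

\bibitem{LG}
F.~Le Gall.
Faster algorithms for rectangular matrix multiplication.
In \emph{Proceedings of FOCS}, 2012. arXiv:1204.1111.

\bibitem{LU}
F.~Le Gall and F.~Urrutia.
Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor.
In \emph{Proceedings of SODA}, 2018.

\bibitem{Li}
B.~Li.
Semidirect sums of tensors and the matrix multiplication exponent.
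arXiv:2611.04175, 2026.

\bibitem{LR}
G.~Lotti and F.~Romani.
On the asymptotic complexity of rectangular matrix multiplication.
\emph{Theoretical Computer Science} 23 (1983), 171--185.

\bibitem{OAI1}
OpenAI.
Complex matrix multiplication below 2.258 and rectangular bounds.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OAI2}
OpenAI.
An upper bound of 9/4 for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Pass}
R.~Pass.
Matrix multiplication from polynomial packings: a constructive and elementary proof of $\omega\le 9/4$.
arXiv:2610.28627, 2026.

\bibitem{Str88}
V.~Strassen.
The asymptotic spectrum of tensors.
\emph{Journal f\"ur die reine und angewandte Mathematik} 384 (1988), 102--152.

\bibitem{Uz}
P.~Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
arXiv:2610.10494, 2026.

\bibitem{VXXZ}
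V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou.
New bounds for matrix multiplication: from alpha to omega.
In \emph{Proceedings of SODA}, 2024. arXiv:2307.07970.

\bibitem{Zhou}
H.~Zhou.
Asymptotic rank of weighted graph tensors via completely positive bounds.
arXiv:2610.34273, 2026.

\bibitem{Zwick}
U.~Zwick.
All pairs shortest paths using bridging sets and rectangular matrix multiplication.
\emph{Journal of the ACM} 49 (2002), 289--317.

\end{thebibliography}
\end{document}
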